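# Counterfactual Copula without Exogeneity or Excluded Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that a second outcome can replace both the exclusion restriction and the order condition in a nonseparable model with endogenous covariates. Each outcome is increasing in a latent rank. Two observed groups share the copula of these ranks, but group membership may enter both outcome equations arbitrarily. For discrete covariates with any number of values, the structural functions and counterfactual copulas are globally identified for generic selection rules. With one outcome, not even the sign of an effect is identified. The result extends to continuous covariates in linear quantile models, and a single group suffices for discrete covariates if the latent copula is symmetric. For a Gaussian copula with logit selection, an explicit necessary and sufficient condition replaces genericity. For discrete covariates, I also construct a $\sqrt n$-consistent, asymptotically Gaussian estimator of the counterfactual copula and validate the bootstrap, under conditions shown to be open and dense.

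## 1 Introduction

A policy that changes schooling may change how two outcomes move together. Building on Rothe (2010) and Chernozhukov, Fernández-Val and Melly (2013), Lai and Su (2023) estimate the copula that would prevail under such a policy and use it to study intergenerational mobility. Their identification requires the covariates to be independent of the unobservables, an assumption they describe as possibly strong and leave for later work to relax. The usual remedy is the instrumental variable quantile model of Chernozhukov and Hansen (2005). It requires an instrument that is excluded from the outcome equation and takes at least as many values as the treatment. But schooling has many levels, while the available variation often consists of two cohorts or two regions, whose labor markets differ as well.

This paper drops both requirements. Consider
$$Y_1=g_1(X,Z,U_1)\quad\text{and}\quad Y_2=g_2(X,Z,U_2),$$
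where $Z\in\{0,1\}$ is a group indicator and the unknown functions $g_j$ are increasing in their last argument. The covariates $X$ may depend on $Z$ and on both latent ranks, and no selection equation is imposed. The only restriction on $Z$ is that the copula of $U=(U_1,U_2)$ is the same in the two groups.

This restriction is informative for a simple reason. The unknown functions have one continuous argument, while equality of two copulas is an identity in two arguments. On an $N\times N$ grid of ranks there are $N^2$ equations and only $O(N)$ unknowns. Theorems 1 and 2 turn this count into global identification for generic selection rules. Theorems 3 and 4 provide Gaussian and bootstrap inference. Since a generic statement says nothing about a particular design, Theorem 5 also settles identification when the data come from a Gaussian copula with logit selection.

The closest earlier work is Bruneel-Zupanc and Beyhum (2024), who combine an included exogenous variable with an observed variable that is excluded but endogenous. If one outcome here is known to be unaffected by $X$, its rank is such an excluded variable, and that special case belongs to their framework. The present results allow $X$ to affect both outcomes, so that no excluded variable is observed. Kono (2024) studies multivariate outcomes with an excluded instrument and a prespecified latent distribution. D'Haultfœuille, Hoderlein and Sasaki (2024) and Liu et al. (2026) relax exclusion by restricting the first stage. Caetano and Escanciano (2021), Feng (2024) and Chernozhukov et al. (2024) relax the order condition but retain exclusion. Zhou et al. (2024) use three outcomes that are conditionally independent given the treatment and a confounder. Stability of dependence as an identifying assumption appears in Klein and Vella (2010) and Callaway and Li (2019), and unrestricted monotone period effects appear in Athey and Imbens (2006).

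The generality has a price. Heterogeneity must satisfy monotonicity and rank similarity, which Lai and Su do not need. The inference results also require a rank condition that fails under exact exogeneity, so they complement rather than replace theirs.

Section 2 gives the identification results and the estimator, and Section 3 the asymptotic theory. Section 4 treats Gaussian designs, and Section 5 concludes. Appendix A contains all proofs.

## 2 Identification and Estimation

Except in Theorem 2, the *cell* $A=(X,Z)$ takes $K\ge3$ values, each with positive probability. Let $\mathcal A_z\neq\emptyset$ be the set of cells in group $z$, and let $\mathcal A=\mathcal A_0\cup\mathcal A_1$. For $a\in\mathcal A_z$, put
$$s_a=2z-1,\qquad q_a=P(A=a),\qquad p_a=P(A=a\mid Z=z).$$
A policy moves a unit from cell $a$ to cell $b\in\mathcal A$ with known probability $\pi(b|a)$. Both schooling scenarios of Lai and Su have this form whenever the destination cells are populated. With $A^*$ denoting the new cell, the counterfactual outcomes are $Y_j^*=g_j(A^*,U_j^*)$. Write $F^*$ for their distribution function (CDF), $C^*$ for their copula, and $C$ for the actual copula.

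**Assumption I** (Identification)

- **I1** Each $g_j(a,\cdot)$ is continuous and strictly increasing on $(0,1)$.
- **I2** $U$ has uniform margins and is independent of $Z$.
- **I3** The law of $U^*$ given $(A,A^*)$ is the law of $U$ given $A$.
- **I4** Given $A=a$, $U$ has a density that is bounded away from zero on compact subsets of $(0,1)^2$.

Because $Z$ enters $g_j$, uniformity of $U_j$ within each group is a normalization. The content of I2 is that the latent copula is common to the groups. Assumption I3 is a form of rank similarity and includes $U^*=U$.

A *structure* consists of $(g_1,g_2)$ and the law of $(U,A)$. It is *identified* if no other structure satisfying I1 and I2 generates the same law of $(Y_1,Y_2,A)$. The competing structures need not be smooth or satisfy I4.

Let $F_{aj}$ and $C_a$ be the observable margins and copula of the outcomes in cell $a$. Selection is described by
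$$G_{aj}(u)=P(U_j\le u\mid A=a),\qquad \bar G_j=\frac1K\sum_aG_{aj},\qquad r^0_{aj}=G_{aj}\circ\bar G_j^{-1}.$$
Let $\mathcal R$ be the set of arrays $r=(r_{aj})$ of nondecreasing functions from $[0,1]$ to $[0,1]$ with $K^{-1}\sum_ar_{aj}(t)=t$. These functions are $K$-Lipschitz and fix $0$ and $1$, so $\mathcal R$ is compact in the uniform norm $\|\cdot\|$. Define
$$\Psi(r)(t_1,t_2)=\sum_as_ap_a\,C_a\big(r_{a1}(t_1),r_{a2}(t_2)\big).\tag{1}$$
The map $\Psi$ depends only on observable quantities.

**Proposition 1.** *Let Assumption I hold.*

*(i) We have $\Psi(r^0)=0$ and, with $T_{abj}=r^0_{aj}\circ(r^0_{bj})^{-1}$,*
$$F^*(y_1,y_2)=\sum_{a,b}q_a\pi(b|a)\,C_a\big(T_{ab1}(F_{b1}(y_1)),\,T_{ab2}(F_{b2}(y_2))\big).\tag{2}$$
*If $r^0$ is the only zero of $\Psi$ in $\mathcal R$, the structure and all counterfactual copulas are identified.*

*(ii) Any other zero with strictly increasing components gives a different, observationally equivalent structure.*

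*(iii) Suppose only $Y_1$ is observed, and let $a\ne b$ be cells of the same group. Then $g_1(b,\cdot)\circ g_1(a,\cdot)^{-1}$ can be any increasing homeomorphism between their outcome ranges.*

The question is thus whether $\Psi$ has a unique zero. Some relevance condition is needed, since nothing is learned when the groups select in the same way. To measure how rare failure is, write
$$H_a(u)=p_aP(U\le u\mid A=a)=p_aC_a\big(G_{a1}(u_1),G_{a2}(u_2)\big).$$
Fix $\omega\in C^1[0,1]$, positive on $(0,1)$ and zero at both endpoints. Let $\Theta_N$ be the linear space of families $\theta=(\theta_a)$ of polynomials of degree less than $4N$ in each variable such that $\sum_{a\in\mathcal A_z}\theta_a=0$ for each $z$. Put
$$H_a^\theta(u)=H_a(u)+\omega(u_1)\omega(u_2)\theta_a(u).\tag{3}$$
Call $\theta$ *admissible* if (3) defines a structure satisfying Assumption I. For a suitable $\omega$, constructed in Appendix A.2, all small $\theta$ are admissible. The perturbation changes only the selection probabilities $P(X=x\mid U,Z)$. It preserves $g_1$, $g_2$, the latent copula, and the law of each $(Y_j,X,Z)$.

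**Theorem 1.** *Let Assumption I hold and let $N\ge2K-1$.*

*(i) The admissible $\theta$ for which $\Psi$ has more than one zero form a set of Hausdorff dimension at most*
$$\dim\Theta_N-N(N-2K+2).$$
*In particular, the structure and all counterfactual copulas are identified for Lebesgue-almost every admissible $\theta$.*

*(ii) Suppose instead that there is only one group, with $k\ge2$ cells, and that $U_1$ and $U_2$ are exchangeable. Put $K=2k$. Outside a set of $\theta$ obeying the same dimension bound, the structure is identified among structures with exchangeable ranks.*

The starting structure is arbitrary, and the codimension grows without bound as $N$ increases. Part (i) also identifies the direct effect of $Z$. Part (ii) uses no instrument at all, and its symmetry assumption covers the Archimedean and elliptical copulas that satisfy I4.

Continuous covariates can be handled in the linear quantile model.

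**Assumption L** (Linear Quantiles). $X$ is any random vector, and $g_j(a,u)=B(a)^\top\beta_j(u)$ for a known bounded $B(a)\in\mathbb R^K$. Assumptions I1 and I2 hold. The density of $U$ given $A$ is at least some $c>0$, and the densities of $Y_j$ given $A$ are uniformly bounded.

Choose a countable set of bounded functions that is $L^1$-dense in $\{\varphi:E[\varphi(A)\mid Z]=0\}$, and a countable uniformly dense subset of $C_c^\infty((0,1)^2)$. Let $(\varphi_m,\psi_m)$ enumerate all pairs from these sets. Perturb the CDF $H(u|a)$ of $U$ given $A=a$ to
$$H^\theta(u|a)=H(u|a)+\sum_m\theta_m\varphi_m(a)\psi_m(u).$$
Here the $\theta_m$ are independent and uniform on $[-\epsilon_m,\epsilon_m]$, with $\epsilon_m>0$ and $\sum_m\epsilon_m\|\varphi_m\|\,\|\psi_m\|_{C^2}<c$.

**Theorem 2.** *Under Assumption L, with probability one over $\theta$, the functions $g_j(A,\cdot)$ are identified almost surely among structures of the same linear form.*

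The vector $B$ may contain any number of endogenous regressors, together with $Z$ and all their interactions with $Z$.

I now return to discrete covariates and construct an estimator from an i.i.d. sample of size $n$. Let $\hat q_a$, $\hat p_a$ and $\hat F_{aj}$ be the sample analogues. Let $\hat C_a$ be the empirical copula in cell $a$, that is, the joint empirical CDF evaluated at its marginal quantiles, with the zero quantile set to $-\infty$. Substitution in (1) gives $\hat\Psi$.

The estimator uses a left inverse of the derivative of $\Psi$. Let $\mathcal E=\{e\in\mathbb R^K:\sum_ae_a=0\}$. Let $\mathcal H$ be the space of pairs $h=(h_1,h_2)$ of bounded functions from $[0,1]$ to $\mathcal E$ that vanish at $0$ and $1$. The derivative at $r^0$ is
$$Lh(t)=\sum_{j=1}^2m_j(t)^\top h_j(t_j),\qquad m_{j}(t)=\Big(s_ap_a\,\partial_jC_a\big(r^0_{a1}(t_1),r^0_{a2}(t_2)\big)\Big)_{a\in\mathcal A}.$$
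Fix $N\ge2K-1$ and the grid $\mathcal T=\{i/(N+1):1\le i\le N+1\}$. For a bounded function $f$ on $[0,1]^2$, first choose $h^\circ\in\mathcal H$ to minimize $\sum_{t\in\mathcal T^2}(f-Lh^\circ)(t)^2$. Only its values on $\mathcal T$ matter. For each $t_1\in[0,1]$, let
$$e_1(t_1)=\arg\min_{e\in\mathcal E}\sum_{t_2\in\mathcal T}\big(f(t)-m_1(t)^\top e-m_2(t)^\top h_2^\circ(t_2)\big)^2,$$
and define $e_2$ symmetrically. Then set
$$(Jf)_j(t)=e_j(t)-(1-t)e_j(0)-te_j(1).$$

Let $\mathcal R_0$ be the countable dense subset of $\mathcal R$ whose components are strictly increasing and piecewise linear with rational vertices. The estimator has three steps.

1. Choose $\tilde r\in\mathcal R_0$ to minimize $\|\hat\Psi(r)\|$ to within $n^{-1/2}$.
2. Estimate $m_j$ using $\hat p_a$ and difference quotients of $\hat C_a$ at $\tilde r$, with step $n^{-1/4}$ taken inside $[0,1]$. Let $\hat J$ be the resulting version of $J$, set to zero if a least-squares problem is singular. Put $\bar r=\tilde r-\hat J\hat\Psi(\tilde r)$.
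3. Choose $\hat r\in\mathcal R_0$ to minimize $\|r-\bar r\|$ to within $1/n$.

Substituting $\hat r$ and the sample analogues in (2) gives $\hat F^*$. The counterfactual copula estimator is
$$\hat C^*(u_1,u_2)=\hat F^*\big(\hat F_1^{*-1}(u_1),\hat F_2^{*-1}(u_2)\big).$$
Here $\hat F^*$ is the CDF of a discrete probability distribution, so $\hat C^*$ is always 2-increasing. The policy that moves nobody yields the usual empirical copula $\hat C$.

## 3 Asymptotic Theory

**Assumption S** (Smoothness). Given $A=a$, $U$ has a positive Lipschitz density on $[0,1]^2$.

**Assumption R** (Rank)

- **R1** $\Psi$ has a unique zero in $\mathcal R$.
- **R2** If $h\in\mathcal H$ and $Lh=0$ on $\mathcal T^2$, then $h=0$ on $\mathcal T$.
- **R3** For each $t_1\in[0,1]$, no nonzero $e\in\mathcal E$ satisfies $m_1(t_1,t_2)^\top e=0$ for all $t_2\in\mathcal T$. The same holds with the coordinates exchanged.

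Under S, each $C_a$ is continuously differentiable on $[0,1]^2$, and each $r^0_{aj}$ has a continuous positive derivative on $[0,1]$. Conditions R2 and R3 say that the least-squares problems defining $J$ are nonsingular. Assumption R concerns only the observable distribution, and it holds generically.

**Proposition 2.** *Let Assumptions I and S hold, and take $\omega(u)=u(1-u)$.*

*(i) Among small $\theta\in\Theta_N$, Assumption R fails only on a set of Hausdorff dimension at most $\dim\Theta_N-(N-2K+2)$.*

*(ii) If R holds, there is $M<\infty$ such that $\|r-r^0\|\le M\|\Psi(r)\|$ for all $r\in\mathcal R$.*

*(iii) Among structures satisfying I and S, Assumption R is open with respect to uniform convergence of the densities of the $H_a$.*

Part (ii) also bounds the sensitivity to I2. Suppose an observationally equivalent structure has latent copulas that differ across groups by at most $\delta$. Its array $r$ has $\|\Psi(r)\|\le\delta$, and so lies within $M\delta$ of $r^0$.

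The last assumption is the condition of Segers (2012).

**Assumption C** (Copulas). For $j=1,2$, the $j$th partial derivatives of $C$ and $C^*$ exist and are continuous on $\{u\in[0,1]^2:0<u_j<1\}$.

Given S, it holds if each $g_j(a,\cdot)$ extends to a $C^1$ diffeomorphism from $[0,1]$ onto an interval that does not depend on $a$.

**Theorem 3.** *Under Assumptions I, S, R and C,*
$$\sqrt n\,\big(\hat r-r^0,\ \hat C-C,\ \hat C^*-C^*\big)$$
*converges weakly in the uniform norm to a centered Gaussian process with continuous paths. If a real functional $\nu$ is Hadamard differentiable at $C$ and $C^*$, then $\nu(\hat C^*)-\nu(\hat C)$ is a $\sqrt n$-consistent, asymptotically normal estimator of $\nu(C^*)-\nu(C)$.*

For inference, resample the observations with replacement. Keep $\tilde r$ and $\hat J$ fixed, and recompute everything else to obtain $(\hat r^\dagger,\hat C^\dagger,\hat C^{*\dagger})$. The nonconvex first step is therefore solved only once.

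**Theorem 4.** *Under the assumptions of Theorem 3, the conditional law of*
$$\sqrt n\,\big(\hat r^\dagger-\hat r,\ \hat C^\dagger-\hat C,\ \hat C^{*\dagger}-\hat C^*\big)$$
*given the data converges weakly in probability to the same limit. The bootstrap is also consistent for $\nu(\hat C^*)-\nu(\hat C)$.*

These results are pointwise in the data generating process. If $A$ is independent of $U$, all the vectors $m_1(t)$ are proportional and R3 fails. The approximation should therefore be expected to deteriorate when selection on the ranks is weak.

## 4 Gaussian Designs

Let $\Phi$ be the standard normal CDF and $\Lambda$ the logistic CDF. Suppose that $W=(\Phi^{-1}(U_1),\Phi^{-1}(U_2))$ is $N(0,\Sigma)$ with correlation $\rho$, where $0<|\rho|<1$. The researcher knows neither this fact nor the form of selection. The competitors are still all structures satisfying I1 and I2.

**Theorem 5.** *Let Assumption I hold.*

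*(i) Suppose $X$ is binary and $P(X=1\mid W,Z=z)=\Lambda(\alpha_z+\gamma_z^\top W)$. The structure is identified if and only if*
$$(\alpha_0,\gamma_0)\ne\pm(\alpha_1,\gamma_1).$$

*(ii) Suppose $X$ has any finite number of ordered levels. Above the lowest level, let $P(X\ge x\mid W,Z=z)=\Lambda(\alpha_{zx}+\gamma^\top W)$ with $\gamma\neq0$. The structure is identified if no two thresholds $\alpha_{zx}$, from either group, differ by an integer multiple of $\gamma^\top\Sigma\gamma$.*

The condition in (i) says that the two selection rules differ by more than a relabeling of the treatments. In this design, relevance alone decides identification, whatever the direct effects of $Z$. Part (ii) gives explicit designs in which two groups identify the effects of arbitrarily many schooling levels.

## 5 Conclusion

A latent copula common to two groups generically separates selection from causal effects. It identifies counterfactual copulas without exogenous covariates, an excluded variable or a selection equation, and it supports $\sqrt n$ inference. Three questions remain open: fully nonparametric effects of continuous covariates, efficient estimation, and inference that is uniform near exogeneity. The finite-sample performance of the estimator has not been studied here.

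## Appendix A Technical proofs

### A.1 Proof of Proposition 1

(i) Take any structure satisfying I1 and I2. Since $\sum_{a\in\mathcal A_z}p_aG_{aj}(u)=u$, each $G_{aj}$ is continuous and $\bar G_j$ is a homeomorphism. The structure therefore has an array $r=(G_{aj}\circ\bar G_j^{-1})\in\mathcal R$. By I1, $F_{aj}(g_j(a,u))=G_{aj}(u)$, and $C_a$ is the copula of $U$ given $A=a$. Hence
$$\Psi(r)\big(\bar G_1(u_1),\bar G_2(u_2)\big)=P(U\le u\mid Z=1)-P(U\le u\mid Z=0)=0.$$

The array determines $\bar G_j^{-1}=\sum_{a\in\mathcal A_0}p_ar_{aj}$, and so determines $G_{aj}$. For the true structure, I4 makes $G_{aj}$ strictly increasing and makes the interior quantiles of $F_{aj}$ unique. Any observationally equivalent structure with $r=r^0$ thus has $g_j(a,\cdot)=F_{aj}^{-1}\circ G_{aj}$. Inverting $g_j$ recovers the law of $(U,A)$. Finally, $g_j(b,U_j^*)\le y$ is almost surely equivalent to $U^*_j\le G_{bj}^{-1}(F_{bj}(y))$, and I3 gives (2).

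(ii) Setting one argument of (1) to $1$ shows that $M_j=\sum_{a\in\mathcal A_z}p_ar_{aj}$ does not depend on $z$. Put
$$\tilde U_j=M_j\circ r_{Aj}^{-1}\circ F_{Aj}(Y_j),\qquad \tilde g_j(a,\cdot)=F_{aj}^{-1}\circ r_{aj}\circ M_j^{-1}.$$
These satisfy I1, and $\Psi(r)=0$ gives I2. The array of this structure is $r\ne r^0$.

(iii) Use the construction in (ii) with arbitrary increasing homeomorphisms $r_{a1}$, now letting $M_1$ depend on the group. Then $\tilde U_1$ is uniform in each group. The map from $a$ to $b$ is $F_{b1}^{-1}\circ r_{b1}\circ r_{a1}^{-1}\circ F_{a1}$, which is arbitrary. ∎

### A.2 Proof of Theorem 1

To construct $\omega$, choose a positive nondecreasing $\mu\le1$ on $(0,1)$ such that the densities of all $H_a$ are at least $\mu(\delta)$ on $[\delta,1-\delta]^2$. Put $w(u)=\int_0^u\int_0^s\mu(v)\,dv\,ds$ and $\omega(u)=w(u)w(1-u)$. Then $\omega+|\omega'|\le3\mu(u)\mu(1-u)$. For small $\theta$, the perturbation thus changes each density by at most half its value.

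(i) The $G_{aj}$ do not depend on $\theta$. For a zero $r$, put $\xi_a=G_{a1}^{-1}\circ r_{a1}$ and $\eta_a=G_{a2}^{-1}\circ r_{a2}$. These are continuous nondecreasing maps onto $[0,1]$, and
$$\sum_cs_cH_c^\theta\big(\xi_c(t),\eta_c(t')\big)=0\quad\text{for all }t,t'.\tag{A.1}$$

Suppose first that $\xi_a$ and $\eta_a$ depend on $a$ only through its group. Setting $t'=1$, and then $t=1$, shows that they also agree across groups. The normalization in $\mathcal R$ then gives $r=r^0$.

Otherwise, after exchanging coordinates if necessary, $\xi_a(t^\circ)>\xi_b(t^\circ)$ for some $t^\circ$ and two cells $a,b$ of the same group. Choose $t'_1,\dots,t'_N$ with $\eta_a(t'_l)=l/(N+1)$. Choose distinct rationals $x_1,\dots,x_N$ in $(\xi_b(t^\circ),\xi_a(t^\circ))$, and points $t_i<t^\circ$ with $\xi_a(t_i)=x_i$. By monotonicity, every $\xi_b(t_i)$ lies below every $x_{i'}$.

Consider the $N^2$ equations (A.1) at the points $(t_i,t'_l)$. Fix a pair $(i,l)$. Let the polynomial $P$ vanish at all $x_{i'}$ with $i'\ne i$ and at all $\xi_b(t_{i'})$, but not at $x_i$. Let $Q$ vanish at $l'/(N+1)$ for $l'\ne l$, but not at $l/(N+1)$. The perturbation
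$$\theta_a(u)=-\theta_b(u)=P(u_1)Q(u_2)$$
changes equation $(i,l)$ and no other. The system therefore has rank $N^2$ in $\theta$.

Its coefficients are Lipschitz in the $2N(K-1)$ numbers $\xi_c(t_i)$ and $\eta_c(t'_l)$ with $c\ne a$. Indeed, each $H_c$ is the CDF of a measure dominated by a copula measure. Lemma 1 gives codimension at least $N^2-2N(K-1)$. A countable union over the choices of coordinate, cells and rationals completes the proof.

(ii) Let $Z$ be an independent fair coin, and exchange the two outcomes when $Z=1$. Every exchangeable structure becomes a two-group structure satisfying I1 and I2. Each cell $a$ has a mirror cell $a'$ with $H^\theta_{a'}(u_1,u_2)=H^\theta_a(u_2,u_1)$.

Repeat the proof of (i). Choose the $x_i$ to avoid the $2N$ numbers $\eta_{a'}(t'_l)$ and $\eta_{b'}(t'_l)$, and let $P$ vanish at these numbers too. Its degree is at most $4N-1$. The mirror cells then contribute nothing to the perturbation of the equations, so the rank is again $N^2$. ∎

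### A.3 Proof of Theorem 2

Let $\kappa_j(a,\beta)\in[0,1]$ solve
$$P(U_j\le\kappa_j\mid A=a)=P(Y_j\le B(a)^\top\beta\mid A=a).$$
This function does not depend on $\theta$, and it is Lipschitz in $\beta$ uniformly in $a$. For a competitor $\tilde\beta$, put $\xi(a,t)=\kappa_1(a,\tilde\beta_1(t))$ and $\eta(a,t)=\kappa_2(a,\tilde\beta_2(t))$. These increase continuously from $0$ to $1$. With $s(z)=(2z-1)/P(Z=z)$, I2 gives
$$E\big[s(Z)\,H^\theta\big(\xi(A,t),\eta(A,t')\mid A\big)\big]=0.\tag{A.2}$$
If $\xi(A,t)$ and $\eta(A,t)$ are almost surely constant within groups for every $t$, uniformity of the margins makes both equal to $t$. The competitor then coincides with the truth.

Otherwise, say for $\xi$, there are $z$, $t^\circ$ and $x<x'$ such that both
$$D_-=\{Z=z,\ \xi(A,t^\circ)<x\}\quad\text{and}\quad D=\{Z=z,\ \xi(A,t^\circ)>x'\}$$
have positive probability. Take $N=2K+1$ disjoint closed intervals $I_i\subset(x,x')$ of positive length. At each point of $D$ there are rationals $t_i<t^\circ$ and $t'_l$ with $\xi(A,t_i)\in I_i$ and $\eta(A,t'_l)\in I_l$. By countability, one such choice works on an event $D_+\subset D$ of positive probability.

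Take $\varphi=1_{D_+}/P(D_+)-1_{D_-}/P(D_-)$. Take a smooth $\psi$ supported in $(x,x')^2$ that equals one on $I_i\times I_l$ and zero on the other such boxes. The perturbation $\varphi\psi$ changes (A.2) at $(t_i,t'_l)$ and at no other grid point. By density, the $N^2$ equations have full rank in $(\theta_1,\dots,\theta_M)$ for some $M$.

Fix $M$ and condition on the remaining $\theta_m$. Apply Lemma 1 on the open set of vectors $(\tilde\beta_1(t_i),\tilde\beta_2(t'_l))\in\mathbb R^{2NK}$ at which this rank condition holds. Since $N^2>2NK$, a solution exists with conditional probability zero. The event is $\sigma$-compact in $\theta$, hence measurable. Fubini's theorem and a union over $M$ finish the proof. ∎

### A.4 Proof of Proposition 2

(i) Theorem 1 covers R1. Put $u_j=\bar G_j^{-1}(t_j)$ and $k_{aj}=h_{aj}(t_j)/G'_{aj}(u_j)$. These changes of variables do not involve $\theta$, and
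$$Lh(t)=\sum_j\sum_as_ak_{aj}\,\partial_jH^\theta_a(u).$$

Suppose that $h_1(t_1)\in\mathcal E$ is nonzero and $m_1(t_1,1)^\top h_1(t_1)=0$. Then
$$k_{a1}\ne k_{b1}\quad\text{for two cells }a,b\text{ of the same group.}\tag{A.3}$$
If not, the identity $\sum_{a\in\mathcal A_z}\partial_1H^\theta_a(u_1,1)=1$ would make all the $k_{a1}$ equal. The constraint $\sum_ah_{a1}=0$ would then make them zero.

Suppose R2 fails at $h$. Let $n_j$ count the grid points at which $h_j\ne0$, and assume by symmetry that $n_1\ge n_2$. Since $h_2(1)=0$, (A.3) holds at each of these $n_1$ points. Fix one of them and an interior grid value of $u_2$. Let $P$ have a simple zero at the chosen $u_1$ and double zeros at the other interior grid values. Let $Q$ vanish at all interior grid values of $u_2$ except the chosen one. The perturbation $\theta_a=-\theta_b=PQ$ changes exactly one interior grid equation.

The system thus has rank at least $Nn_1$ in $\theta$, and $h$ has at most $2(K-1)n_1$ free coordinates. Lemma 1 gives codimension at least $N-2K+2$.

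Suppose R3 fails at $(t_1,e)$, which has $K$ free coordinates. Again (A.3) holds. Choose $P(u)=1$ if $u_1\neq1/2$ and $P(u)=u$ otherwise, so that $(\omega P)'(u_1)\ne0$. The same polynomials $Q$ give rank $N$. The coefficients are locally Lipschitz by S, so the codimension is at least $N-K\ge N-2K+2$.

(ii) By R2, R3 and compactness, $J$ is bounded. By construction, $JLh=h$ on $\mathcal H$. Uniform continuity of the $\nabla C_a$ gives
$$\Psi(r)=L(r-r^0)+o(\|r-r^0\|).\tag{A.4}$$
This proves the inequality near $r^0$. Away from $r^0$, the continuous function $\|\Psi(r)\|$ has a positive minimum by R1 and compactness.

(iii) Along a sequence of uniformly convergent densities, the quantities $p_a$, $r^0$ and $\nabla C_a$ converge uniformly. Thus R2 and R3 persist. Suppose each map $\Psi_i$ along the sequence had a second zero $r_i\ne r_i^0$. By (ii), $r_i\to r^0$. The mean value theorem then gives
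$$0=L(r_i-r_i^0)+o(\|r_i-r_i^0\|),$$
and applying $J$ yields a contradiction. ∎

### A.5 Proofs of Theorems 3 and 4

I use Theorem 2.4 of Bücher and Volgushev (2013). It concerns the map $F\mapsto F(F_1^{-1},F_2^{-1})$ on CDFs on $[0,1]^2$ whose margins have no atom at zero. At a copula $D$ with the property in Assumption C, this map is Hadamard differentiable, tangentially to the continuous functions that vanish at $(1,1)$ and on the two axes. Its derivative is
$$f\mapsto f-\partial_1D\,f(\cdot,1)-\partial_2D\,f(1,\cdot).$$

Let $Q_a(v)=P(F_{a1}(Y_1)\le v_1,\,F_{a2}(Y_2)\le v_2,\,A=a)$, and let $\hat Q$ be the empirical version of $Q=(Q_a)$. The process $\sqrt n(\hat Q-Q)$ has a continuous Gaussian limit. Call an estimator *linear* if its scaled error equals a fixed bounded linear transformation of this process plus a uniform $o_p(1)$ term, and its weak limit has continuous paths.

The estimators $\hat q_a$, $\hat p_a$ and $\hat C_a$ are linear by the result just quoted. Therefore $\sup_r\|\hat\Psi(r)-\Psi(r)\|=O_p(n^{-1/2})$, and Proposition 2(ii) gives $\|\tilde r-r^0\|=O_p(n^{-1/2})$. The difference quotients are uniformly consistent, so $\|\hat J-J\|=o_p(1)$. Asymptotic equicontinuity and (A.4) give
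$$\hat\Psi(\tilde r)=L(\tilde r-r^0)+\hat\Psi(r^0)+o_p(n^{-1/2}).$$
Since $JL$ is the identity on $\mathcal H$,
$$\bar r-r^0=-J\hat\Psi(r^0)+o_p(n^{-1/2}).$$
The map $J$ preserves continuity, so $\bar r$ is linear, with limit paths in $\mathcal H$.

Next, let $d_n(h)=\sqrt n\,\operatorname{dist}(r^0+h/\sqrt n,\mathcal R)$. This functional is 1-Lipschitz. For smooth $h\in\mathcal H$ it is eventually zero, because the derivatives of $r^0$ are bounded away from zero. Hence $d_n(h_n)\to0$ whenever $h_n$ converges to a continuous $h\in\mathcal H$. The extended continuous mapping theorem gives $\|\hat r-\bar r\|=o_p(n^{-1/2})$, so $\hat r$ is linear.

Write $\Delta=\hat r-r^0$. The mean value theorem and equicontinuity give
$$\hat T_{abj}-T_{abj}=\Big(\Delta_{aj}-\frac{(r^0_{aj})'}{(r^0_{bj})'}\,\Delta_{bj}\Big)\circ(r^0_{bj})^{-1}+o_p(n^{-1/2}).$$

Only cells $b$ with positive counterfactual probability enter (2). For these cells, $F_{bj}$ is a Lipschitz function of $F_j^*$, since the $T'_{abj}$ are bounded away from zero. Transforming their outcomes by $F_j^*$ almost surely preserves their order and leaves $\hat C^*$ unchanged. On this scale, $\hat F^*$ is a CDF on $[0,1]^2$ that estimates $C^*$, and the $\hat F_{bj}$ are linear.

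Expanding (2), with $C_a$ and $T_{abj}$ continuously differentiable, shows that $\hat F^*$ is linear. The quoted result then makes $\hat C^*$ linear. The policy that moves nobody gives the same conclusion for $\hat C$. Joint convergence follows, and the delta method handles $\nu$. This proves Theorem 3.

For the bootstrap, $\sqrt n(\hat Q^\dagger-\hat Q)$ converges conditionally in probability to the limit of $\sqrt n(\hat Q-Q)$ (van der Vaart and Wellner, 1996, Theorem 3.6.1). Unconditionally, the two processes converge jointly to independent copies of that limit.

The expansions above used only a continuous weak limit for the input process, the rate of $\tilde r$, and the consistency of $\hat J$. They therefore hold with $\hat Q^\dagger$ in place of $\hat Q$, with the same linear transformations. Subtracting the two expansions writes the bootstrap process as those transformations of $\sqrt n(\hat Q^\dagger-\hat Q)$, plus $o_p(1)$. This and the bootstrap delta method (their Theorem 3.9.11) prove Theorem 4. ∎

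### A.6 Proof of Theorem 5

Let $\phi$ be the $N(0,\Sigma)$ density. For $a\in\mathcal A_z$, put $f_a(w)=\phi(w)P(A=a\mid W=w,Z=z)$. Call a cell $a$ *rigid* if every identity
$$\sum_{b\in S}s_bf_b(w+\mu_b)=0\quad(w\in\mathbb R^2),\qquad a\in S\subset\mathcal A,\tag{A.5}$$
has $S=\mathcal A$ and all shifts $\mu_b$ equal. Steps 1 and 2 show that one rigid cell makes the zero of $\Psi$ unique. Steps 3 and 4 find such a cell.

*Step 1: reduction to analytic arcs.* Let $a$ be rigid and let $r$ be a zero. Put
$$\xi_b=\Phi^{-1}\circ G_{b1}^{-1}\circ r_{b1},\qquad \eta_b=\Phi^{-1}\circ G_{b2}^{-1}\circ r_{b2}.$$
Each function is nondecreasing. It is finite and locally Lipschitz on an open interval, which it maps onto $\mathbb R$. Outside finitely many points, $[0,1]$ is covered by countably many compact intervals on which each function is either finite throughout or constant and infinite.

Take two such intervals $I_1$ and $I_2$. Taking a mixed difference of (A.1) over $I_1\times I_2$, from a fixed base point, removes the cells with an infinite coordinate. It leaves an identity $\Xi(\xi(t_1),\eta(t_2))=0$. Here $\Xi$ is a signed sum of integrals of the $f_b$ over rectangles, and is real-analytic in the remaining coordinates.

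Fix a closed ball containing $\xi(I_1)$ in its interior. Let $V_1$ be the set of $x$ in that ball for which $\Xi(x,\eta(t_2))=0$ on $I_2$. Let $V_2$ be the set of $y$ for which $\Xi(x,y)=0$ for all $x\in V_1$. Then $\xi(I_1)\subset V_1$ and $\eta(I_2)\subset V_2$.

Both sets are defined by the vanishing of a single analytic function, obtained by integrating $\Xi^2$ against a measure with support $\eta(I_2)$ or $V_1$. The zero set of a real-analytic function is a countable disjoint union of analytic submanifolds (Łojasiewicz, 1965). Apply this to $V_2$ and to the part of $V_1$ in the open ball.

For almost every $t_1$, $\xi$ is differentiable at $t_1$, and $t_1$ is not isolated in the preimage of the submanifold containing $\xi(t_1)$. Thus $\xi'(t_1)$ is tangent to that submanifold. There is then an analytic arc $\tilde\xi$ in $V_1$ with $\tilde\xi(0)=\xi(t_1)$ and $\tilde\xi'(0)=\xi'(t_1)$. Construct $\tilde\eta$ in $V_2$ likewise, for almost every $t_2$. Differentiating $\Xi(\tilde\xi(x),\tilde\eta(y))=0$ in both variables gives
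$$\sum_bs_b\,\tilde\xi_b'(x)\,\tilde\eta_b'(y)\,f_b\big(\tilde\xi_b(x),\tilde\eta_b(y)\big)=0.\tag{A.6}$$

*Step 2: reduction to translations.* Take points $t_1,t_2$ as in Step 1 at which $\xi_a$ and $\eta_a$ are finite and have positive derivatives. Term $b$ of (A.6) is an element of the field $\mathcal L$ of Lemma 2 multiplied by
$$\exp\big\{\rho\,\tilde\xi_b(x)\tilde\eta_b(y)/(1-\rho^2)\big\}.$$
Two such exponentials have a ratio in $\mathcal L$ when their exponents have the same mixed derivative. By Lemma 2, the terms with $\tilde\xi_b'\tilde\eta_b'\equiv\tilde\xi_a'\tilde\eta_a'$ therefore sum to zero by themselves.

For these terms, $\tilde\xi_b=\lambda_b\tilde\xi_a+\mu_{b1}$ and $\tilde\eta_b=\tilde\eta_a/\lambda_b+\mu_{b2}$. Here $\lambda_b>0$, because $\xi_b'(t_1)\ge0$. Analytic continuation gives
$$\sum_bs_bf_b\big(\lambda_bw_1+\mu_{b1},\ w_2/\lambda_b+\mu_{b2}\big)=0\quad\text{on }\mathbb R^2.$$

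For fixed $w_2$, the terms with a common $\lambda$ sum to $\exp\{-\lambda^2w_1^2/(2-2\rho^2)\}$ times a ratio of real exponential sums in $w_1$. Such a ratio, unless identically zero, has absolute value $e^{O(w_1)}$ as $w_1\to\infty$. Comparing the Gaussian factors shows that each of these partial sums vanishes.

The partial sum with $\lambda=1$ has the form (A.5), with $\mu_a=0$. Rigidity now gives $\xi_b(t_1)=\xi_a(t_1)$ and $\eta_b(t_2)=\eta_a(t_2)$ for every cell $b$. By absolute continuity, the values $\xi_a(t_1)$ at such points are dense in $\mathbb R$, and likewise for $\eta_a$. Monotonicity extends the equalities to all points. Hence $r=r^0$.

*Step 3: binary selection.* Assume $(\alpha_0,\gamma_0)\ne\pm(\alpha_1,\gamma_1)$, and first consider (A.5) with $S=\mathcal A$. Write $\mu_z^+$ and $\mu_z^-$ for the shifts of the treated and untreated cells. Put $\ell_z^\pm=\alpha_z+\gamma_z^\top\mu_z^\pm$, and let $\Gamma_z$ be the sum of the two shifted densities in group $z$. Then $\Gamma_0=\Gamma_1$ as meromorphic functions on $\mathbb C^2$.

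If $\gamma_z=0$ or $\mu_z^+=\mu_z^-$, then $\Gamma_z$ is entire. Otherwise its poles are exactly the lines
$$\gamma_z^\top w+\ell_z^\pm\in i\pi(2\mathbb Z+1).$$
Indeed, cancellation on such a line requires both $\ell_z^+=\ell_z^-$ and $\phi(w+\mu_z^+)=\phi(w+\mu_z^-)$ along it. The second condition makes $\mu_z^+-\mu_z^-$ a multiple of $\Sigma\gamma_z$, and the first then makes it zero.

Suppose there are poles. Their imaginary parts give $\gamma_0=\pm\gamma_1$. After relabeling the treatments in one group, $\gamma_0=\gamma_1=\gamma$. Their real parts give $\{\ell_0^+,\ell_0^-\}=\{\ell_1^+,\ell_1^-\}$.

Put $\tau^2=\gamma^\top\Sigma\gamma$, $e^+=\alpha_z-\ell_z^+$ and $e^-=\alpha_z-\ell_z^--\tau^2$. Along $w=x\Sigma\gamma$,
$$\frac1x\log\frac{\Gamma_z(w)}{\phi(w)}\longrightarrow
\begin{cases}\max(e^+,e^-),&x\to+\infty,\\ \min(e^+,e^-)+\tau^2,&x\to-\infty.\end{cases}$$
The two limits sum to $2\alpha_z-\ell_z^+-\ell_z^-$. This gives $\alpha_0=\alpha_1$, a contradiction.

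So both $\Gamma_z$ are entire, and hence are Gaussian location mixtures. Distinct translates of $\phi$ are linearly independent. Two distinct components would thus force $\gamma_0=\gamma_1=0$ and $\alpha_0=\pm\alpha_1$, which is excluded. All four shifts are therefore equal.

It follows that some $f_a$ is not a translate of either density in the other group. Otherwise the four cells could be paired across groups into translates. Shifting one pair would then give an identity with unequal shifts.

This cell $a$ is rigid. Integrating (A.5) gives $\sum_{b\in S}s_bp_b=0$. So $S$ is either $\mathcal A$ or a pair with one cell in each group, and the choice of $a$ excludes a pair.

Conversely, if $(\alpha_0,\gamma_0)=\pm(\alpha_1,\gamma_1)$, the two groups have the same pairs $(p_a,C_a)$ up to relabeling. Every $r\in\mathcal R$ that agrees on matched cells is a zero of $\Psi$. Identification fails by Proposition 1(ii).

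*Step 4: ordered selection.* Keep $\tau^2=\gamma^\top\Sigma\gamma$, and choose $\delta\neq0$ with $\delta^\top\Sigma\gamma=0$. The density $\phi$ factors in the coordinates $x=\gamma^\top w$ and $\delta^\top w$. Linear independence of Gaussian translates splits (A.5) according to the value of $\delta^\top\mu_b$.

A threshold $\alpha$ bordering a cell $b\in S$ produces poles at $x=-\alpha-\gamma^\top\mu_b+i\pi(2k+1)$ for $k\in\mathbb Z$. Up to a factor depending only on $k$, their residues are
$$\pm\, e^{-\alpha^2/(2\tau^2)}\,e^{i\pi(2k+1)\alpha/\tau^2}.$$
By the assumption on the thresholds, these sequences in $k$ are linearly independent for distinct $\alpha$. The poles can therefore be cancelled only by the other cell bordering the same threshold. That cell must belong to $S$ and have the same shift.

Thus $S$ is a union of whole groups, each with a common shift. The densities of a group sum to $\phi$, so $S=\mathcal A$ and the two shifts agree. Every cell is rigid. ∎

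### A.7 Lemmas

The first lemma is a standard dimension count. Arguments of this kind underlie generic identification in McManus (1992) and the finite-dimensional probes of Hunt, Sauer and Yorke (1992).

**Lemma 1.** *Let $\Omega\subset\mathbb R^k$. Let a matrix $P(x)$ with $d$ columns and a vector $v(x)$ be locally Lipschitz on $\Omega$, with $\operatorname{rank}P(x)\ge m$. Then*
$$\{\theta\in\mathbb R^d:\ P(x)\theta=v(x)\text{ for some }x\in\Omega\}$$
*has Hausdorff dimension at most $d-m+k$.*

*Proof.* Cover $\Omega$ by countably many sets on each of which a fixed $m\times m$ minor is bounded away from zero. On each set, $m$ coordinates of a solution are locally Lipschitz functions of $x$ and the other $d-m$ coordinates. Locally Lipschitz maps do not increase Hausdorff dimension. ∎

**Lemma 2.** *Let $\mathcal K$ be the ring of finite sums $\sum_i\varphi_i(x)\chi_i(y)$ of real-analytic germs at zero, and let $\mathcal L$ be its fraction field. If $S_1,\dots,S_m\in\mathcal K$ have distinct mixed derivatives $\partial_x\partial_yS_i$, then $e^{S_1},\dots,e^{S_m}$ are linearly independent over $\mathcal L$.*

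*Proof.* The theorem of Ax (1971) implies the following. If $n$ complex power series without constant terms are linearly independent over $\mathbb Q$, then they and their exponentials generate a field of transcendence degree at least $n$ over $\mathbb C$.

Take a shortest nontrivial relation $\sum_iR_ie^{S_i}=0$ and divide it by its first term. Differentiating in $x$ or in $y$ gives a shorter relation, whose coefficients must all vanish. Hence $e^S=P/Q$ for $S=S_2-S_1$ and some $P,Q\in\mathcal K$.

Let $\mathcal F$ be the field generated over $\mathbb C$ by the finitely many functions of $x$ occurring in $S$, $P$ and $Q$. For all but countably many small $y$, both $S(\cdot,y)-S(0,y)$ and its exponential belong to $\mathcal F$. Since $\partial_x\partial_yS\not\equiv0$, there are uncountably many distinct germs of this form. Arbitrarily many of them are therefore linearly independent over $\mathbb Q$. Ax's theorem contradicts the finite transcendence degree of $\mathcal F$. ∎
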